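\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{arydshln}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
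\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\cCrow}{\cC_{\mathsf{row}}}
\newcommand{\cCcol}{\cC_{\mathsf{col}}}
\newcommand{\SDIT}{\mathsf{SDIT}}
\DeclareMathOperator{\rank}{rank}

\title{Universality of Erasure Patterns in Product Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a product topology the codewords are arrays with $a$ parity checks per column, $b$ per row, and $h$ global checks. For $a,b\geq2$ it is known that the natural counting condition does not describe the correctable erasure patterns. We show that, for all fixed $h$ and $a,b\geq 2$ with $a+b\geq5$, these patterns encode arbitrary linear systems: every symbolic matrix can be turned into a pattern of linear size that is correctable exactly when the matrix has full row rank. It follows that correctability depends on the characteristic of the field, which disproves a conjecture of Brakensiek et al., and these are precisely the parameters for which it does. Further, deciding correctability is polynomial-time equivalent to symbolic determinant identity testing. Finally, the optimal field size of maximally recoverable $n\times n$ codes for these parameters is $2^{\Theta(n\log n)}$.
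\end{abstract}

\section{Introduction}

A storage system that spans several data centers has to protect its data both within and across sites. The grid-like topology $T_{m\times n}(a,b,h)$ of Gopalan et al.~\cite{gopalan} models this by an $m\times n$ array of symbols with $a$ parity checks on each column, $b$ on each row, and $h$ unrestricted checks. An erasure pattern is \emph{correctable} if some code of this shape corrects it, and a code is \emph{maximally recoverable} (MR) if it corrects all such patterns. The two basic problems are to describe the correctable patterns and to determine the field size that an MR code needs. We refer to \cite{survey} for a survey.

For $h=0$, a counting condition called \emph{regularity} is necessary for correctability. It is sufficient if $a=1$ \cite{whiteley,gopalan} and was conjectured to be sufficient in general \cite{gopalan}. Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh \cite{holzbaur} refuted this for all $a,b\geq2$ and reduced the case $h>0$ to $h=0$. Their $5\times5$ pattern also occurs in the theory of bipartite rigidity \cite{knn}, and Brakensiek, Dhar, Gao, Gopi, and Larson \cite{bdggl} showed that the two subjects study the same matroid. They described the correctable patterns for $m-a\leq3$ and extended Bernstein's description for $a=b=2$ \cite{bernstein} to finite fields. None of these descriptions depends on the characteristic, and \cite{bdggl} conjectures a general one with the same property. A polynomial-time test for correctability was obtained in \cite{bcdz} under a maximality conjecture for matroids, which Tyomkyn \cite{tyomkyn} recently disproved. As for the field size, Kane, Lovett, and Rao \cite{klr} proved that $T_{n\times n}(1,1,1)$ requires $2^{\Omega(n)}$, and this carries over to fixed $a,b,h\geq1$ (see \cite{bdg25}). Bounds for $h=0$ are given in \cite{bgm,bdg24}. For fixed $a,b,h$ we know of no lower bound that grows faster than exponentially, while random codes need at most $2^{O(n\log n)}$.

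Our main result (Theorem~\ref{thm:universal}) is that the failure of regularity found in \cite{holzbaur} is the first instance of a universal behavior. As soon as
\begin{equation}\label{eq:range}
  a,b\geq2 \quad\text{and}\quad a+b\geq5 \ ,
\end{equation}
the rank of any symbolic matrix can be read off from an erasure pattern of linear size. We draw three conclusions, each valid for every fixed $h$ (see Table~\ref{tab:results}). First, the set of correctable patterns depends on the characteristic for some $m,n$ if and only if \eqref{eq:range} holds. In particular, the conjecture of \cite{bdggl} is false. Second, deciding correctability is equivalent to symbolic determinant identity testing (SDIT), also known as Edmonds' problem \cite{edmonds}. Hence any replacement for regularity whose violations can be checked efficiently would imply circuit lower bounds. Third, the field size $2^{O(n\log n)}$ of random codes is optimal up to the constant in the exponent. We do not settle the complexity or the field size for $a=b=2$.

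Like the patterns of \cite{holzbaur,knn,tyomkyn}, ours are assembled from small blocks, and the overall plan resembles the universality theorems of von Staudt and Mn\"ev \cite{mnev}. The difficulty is that the coefficients of the codes are not ours to choose. We therefore always transport two symbols through the same block, so that its unknown coefficient cancels from their ratio.

\begin{table*}
  \centering
  \caption{Correctable patterns in $T_{m\times n}(a,b,h)$. Lines 1--3 are known. Line 4 is proved in this work, for every fixed $a,b,h$.}
  \label{tab:results}
  \begin{tabular}{c|ccc|c}
    Parameters & Depends on characteristic & Deciding correctability & Field size for $m=n$ & Reference\\ \hline
    $\min\{a,b\}\leq1$ & no & polynomial time & - & \cite{whiteley,gopalan,bgm}, \cite{holzbaur}\\
    $m-a\leq3$ & no & polynomial time & - & \cite{bdggl}, \cite{holzbaur}\\
    $a=b=2$ & no & open & - & \cite{bernstein,bdggl}, \cite{holzbaur}\\ \hdashline
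    $a,b\geq2$, $a+b\geq5$ & yes & equivalent to SDIT & $2^{\Theta(n\log n)}$ & Thm.~\ref{thm:char}, \ref{thm:sdit}, \ref{thm:field}
  \end{tabular}
\end{table*}

\section{Preliminaries}

\subsection{Notation}
Let $[n]=\{1,\ldots,n\}$. The letter $p$ denotes a prime or $0$, and $\K_p$ is the prime field of characteristic $p$. An $[n,k]$ code is a $k$-dimensional subspace of $\F^n$. If it is maximum distance separable (MDS), then arbitrary values on all but $n-k$ positions extend to exactly one codeword. In particular, a codeword of weight at most $n-k$ is zero. For vectors $\bx,\by$ we write $\bx\otimes\by$ for the array with entries $x_uy_v$.

A \emph{symbolic matrix} in $k\geq0$ variables is a matrix
\begin{equation*}
  \bL=\bL_0+t_1\bL_1+\cdots+t_k\bL_k \ , \qquad \bL_i\in\mathbb{Z}^{r\times s} \ ,
\end{equation*}
with $r,s\geq1$. Its \emph{size} is $|\bL|=r+s+k+\sum_c\lceil\log_2(|c|+1)\rceil$, where $c$ runs over all entries of all $\bL_i$. We write $\rank_p\bL$ for its rank over $\K_p(t_1,\ldots,t_k)$ and $\bL(\btau)$ for its value at $\btau\in\F^k$.

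The \emph{deficiency} of a homogeneous linear system is the number of equations minus the rank, i.e., the dimension of the space of linear relations among the equations. To \emph{eliminate} an unknown is to solve one equation for it, substitute the result in the others, and delete that equation. This does not change the deficiency.

\subsection{Codes for Grid-Like Topologies}
We follow \cite{gopalan,holzbaur}, but keep track of the characteristic. Throughout, $m>a$ and $n>b$.

\begin{definition}
  Let $\cCcol\subseteq\F^m$ and $\cCrow\subseteq\F^n$ be codes of dimension at least $m-a$ and $n-b$. The product $\cCcol\otimes\cCrow$ consists of the arrays with all columns in $\cCcol$ and all rows in $\cCrow$. A \emph{code for} $T_{m\times n}(a,b,h)$ is a subcode of such a product defined by $h$ further linear checks. It \emph{corrects} $\cE\subseteq[m]\times[n]$ if none of its non-zero codewords is supported on $\cE$.

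  We denote by $\bbE^{(p)}_{m\times n}(a,b,h)$ the set of patterns that are corrected by some such code over some field of characteristic $p$. A code over a field of characteristic $p$ is \emph{$p$-MR} if it corrects all of them.
\end{definition}

For given $\cCcol$ and $\cCrow$, let $\cN(\cE)$ be the space of codewords of $\cCcol\otimes\cCrow$ that are supported on $\cE$. Let $\nu_p(\cE)$ be the minimum of $\dim\cN(\cE)$ over all pairs of codes over all fields of characteristic $p$.

If $\bX$ and $\bY$ are parity-check matrices of $\cCcol$ and $\cCrow$ with $a$ and $b$ rows, the column and row checks form an $(an+bm)\times mn$ parity-check matrix $\bH(\bX,\bY)$ of the product. We write $\bH$ for this matrix when the entries of $\bX$ and $\bY$ are distinct variables, and $\bH|_\cE$ for its restriction to the columns indexed by $\cE$. The following facts are standard. The second is a rank version of \cite[Theorem~2]{holzbaur}.

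\begin{lemma}\label{lem:generic}
  For every pattern $\cE$ the following hold.
  \begin{enumerate}
  \item We have $\nu_p(\cE)=|\cE|-\rank_p\bH|_\cE$, and the minimum is attained by an $[m,m-a]$ and an $[n,n-b]$ MDS code.
  \item $\cE\in\bbE^{(p)}_{m\times n}(a,b,h)$ if and only if $\nu_p(\cE)\leq h$.
  \item $\nu_0(\cE)\leq\nu_p(\cE)$, with equality if $p>(a+b)^{an+bm}$.
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  Substituting values for variables cannot increase the rank, and a parity-check matrix of distinct variables defines an MDS code. This gives 1). For 2), the space $\cN(\cE)$ can be cut down to zero by $h$ checks exactly when its dimension is at most $h$. For 3), a minor of $\bH$ that is non-zero modulo $p$ is non-zero over $\mathbb{Z}$. Conversely, each column of $\bH$ has $a+b$ non-zero entries, each a single variable, so the coefficients of any minor have absolute value at most $(a+b)^{an+bm}$.
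\end{IEEEproof}

Thus the patterns that are correctable over \emph{some} field are those in $\bbE^{(0)}_{m\times n}(a,b,h)$. We call a code \emph{MR} if it corrects all of these. An MR code in characteristic $p$ is also $p$-MR.

\section{Linear Systems as Erasure Patterns}\label{sec:construction}

Until Theorem~\ref{thm:universal} we let $(a,b)=(3,2)$, and $\cCcol$ and $\cCrow$ are arbitrary $[m,m-3]$ and $[n,n-2]$ MDS codes over a field $\F$. The patterns that we construct do not depend on these codes.

\subsection{Construction}

\begin{definition}[Grid system]\label{def:system}
  A \emph{grid system} consists of a set of \emph{core rows}, a set of \emph{core columns}, a list of \emph{rules}, and a set $\cZ$ of cells. A rule is a pair $(\cI,\cJ)$ of a set of core rows and a set of core columns, and is of one of two kinds.
  \begin{itemize}
  \item A \emph{column rule} has $|\cI|=3$. It owns one further row $w$ and two further columns $g,g'$.
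  \item A \emph{row rule} has $|\cJ|=2$. It owns a set $\cP$ of three further rows and one further column $c$.
  \end{itemize}
  The owned rows and columns are all distinct and lie outside the core. The set $\cO$ of \emph{occupied} cells is the union of the rectangles $\cI\times\cJ$ over all rules, and we require $\cZ\subseteq\cO$.

  The \emph{pattern} of the system is the union of $\cZ$ and the sets
  \begin{align*}
    &\big((\cI\cup\{w\})\times(\cJ\cup\{g,g'\})\big)\setminus(\cI\times\cJ) \ , \\
    &\big((\cI\cup\cP)\times(\cJ\cup\{c\})\big)\setminus(\cI\times\cJ)
  \end{align*}
  for all column rules and all row rules, respectively.
\end{definition}

For a column rule, let $\balpha\in\cCcol$ be the codeword with support $\cI\cup\{w\}$ and $\alpha_w=1$. For a row rule, let $\bbeta\in\cCrow$ be the codeword with support $\cJ\cup\{c\}$ and $\beta_c=1$. As the codes are MDS, these exist, are unique, and are non-zero in every listed position. The \emph{equations} of the system have an unknown $\varphi_{uv}$ for each $(u,v)\in\cO\setminus\cZ$, and we put $\varphi_{uv}=0$ on $\cZ$. They are
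\begin{align}
  \textstyle\sum_{u\in\cI}\alpha_u\varphi_{uv}&=0 &&\text{for each column rule and } v\in\cJ , \label{eq:col}\\
  \textstyle\sum_{v\in\cJ}\beta_v\varphi_{uv}&=0 &&\text{for each row rule and } u\in\cI . \label{eq:row}
\end{align}
Note that a row rule with $\cJ=\{v,v'\}$ says $\varphi_{uv'}=\kappa\varphi_{uv}$, with the \emph{same} $\kappa\neq0$ for all $u\in\cI$.

\begin{lemma}\label{lem:system}
  Let $\cE$ be the pattern of a grid system in which at most one column contains more than three occupied cells. Then $\dim\cN(\cE)$ is the deficiency of \eqref{eq:col} and \eqref{eq:row}.
\end{lemma}
\begin{IEEEproof}
  Let $\lambda$ assign a coefficient to each equation. For a column rule, let $\by\in\cCrow$ be the unique codeword supported on $\cJ\cup\{g,g'\}$ whose entry at $v\in\cJ$ is the coefficient of the corresponding equation \eqref{eq:col}. For a row rule, let $\bx\in\cCcol$ be the unique codeword supported on $\cI\cup\cP$ whose entry at $u\in\cI$ is the coefficient of the corresponding equation \eqref{eq:row}. Put
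  \begin{equation*}
    \bW(\lambda)=\sum_{\text{column rules}}\balpha\otimes\by+\sum_{\text{row rules}}\bx\otimes\bbeta \ .
  \end{equation*}
  This is a codeword of $\cCcol\otimes\cCrow$ supported on $\cE\cup\cO$. Its entry at $(u,v)\in\cO\setminus\cZ$ is the coefficient of $\varphi_{uv}$ in the linear combination of the equations given by $\lambda$. Since $\cO\cap\cE=\cZ$, we have $\bW(\lambda)\in\cN(\cE)$ if and only if $\lambda$ is a relation among the equations. The linear map $\lambda\mapsto\bW(\lambda)$ is injective, because $\lambda$ appears in the cells $\{w\}\times\cJ$ of the column rules and $\cI\times\{c\}$ of the row rules.

  It remains to show that every $\bW\in\cN(\cE)$ is in its image. Read $\lambda$ from these same cells of $\bW$ and let $\bD=\bW-\bW(\lambda)$, a codeword supported on $\cE\cup\cO$. For a column rule, row $w$ of $\bD$ is supported on $\{g,g'\}$, so it is zero. Columns $g$ and $g'$ are then supported on the three rows $\cI$, so they are zero. For a row rule, column $c$ is supported on $\cP$, so it is zero. The rows in $\cP$ are then supported on the two columns $\cJ$, so they are zero. Hence $\bD$ is supported on $\cO$. Every column with at most three occupied cells is zero, which leaves at most one non-zero entry in each row. Therefore $\bD=\mathbf{0}$.
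\end{IEEEproof}

\begin{example}\label{ex:two}
  Take core rows $1,2,3$ and core columns $v_0,\ldots,v_3$. Use the column rule $([3],\{v_1,v_2,v_3\})$, the row rules $([3]\setminus\{j\},\{v_0,v_j\})$ for $j\in[3]$, and $\cZ=\{(j,v_j)\mid j\in[3]\}$. With $\star$ marking an erasure, the pattern is
  \begin{equation*}
    \begin{array}{c|cccc|ccc|cc}
       &v_0&v_1&v_2&v_3&c_1&c_2&c_3&g&g'\\ \hline
      1&0&\star&0&0&0&\star&\star&\star&\star\\
      2&0&0&\star&0&\star&0&\star&\star&\star\\
      3&0&0&0&\star&\star&\star&0&\star&\star\\ \hline
      w&0&\star&\star&\star&0&0&0&\star&\star\\ \hline
      \cP_1&\star&\star&0&0&\star&0&0&0&0\\
      \cP_2&\star&0&\star&0&0&\star&0&0&0\\
      \cP_3&\star&0&0&\star&0&0&\star&0&0
    \end{array}
  \end{equation*}
  where each line $\cP_j$ stands for three rows. The equations are $\varphi_{uv_j}=\kappa_j\varphi_{uv_0}$ for $u\neq j$ and $\sum_{u\neq j}\alpha_u\varphi_{uv_j}=0$. Eliminating the $\varphi_{uv_j}$ and putting $z_u=\alpha_u\varphi_{uv_0}$ leaves
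  \begin{equation*}
    z_2+z_3=0 \ ,\qquad z_1+z_3=0 \ ,\qquad z_1+z_2=0 \ .
  \end{equation*}
  The determinant of this system, familiar from the Fano plane, is $\pm2$. By Lemmas~\ref{lem:generic} and~\ref{lem:system}, these $47$ erasures are correctable in $T_{13\times9}(3,2,0)$ if and only if the characteristic is not $2$.
\end{example}

\subsection{Links}
We next build two-term equations while keeping the hypothesis of Lemma~\ref{lem:system}.

\begin{definition}[Link]
  A \emph{link} between distinct core rows $u,u'$ is an extension of a grid system that can be attached at any core column $v$ with $(u,v),(u',v)\notin\cZ$. It adds $\ell$ core columns and $\ell$ row rules, and may insert the new columns into existing column rules and their cells into $\cZ$. We require that
  \begin{itemize}
  \item each new core column has three occupied cells, and the link occupies only $(u,v)$ and $(u',v)$ in the old columns,
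  \item eliminating the unknowns of the new columns from the new equations leaves exactly one equation, equivalent to $\varphi_{uv}=f\varphi_{u'v}$, where $f\in\F^*$ does not depend on $v$.
  \end{itemize}
  We call $\ell$ the \emph{length} and say that the link \emph{imposes} $\varphi_u=f\varphi_{u'}$.
\end{definition}

\begin{lemma}\label{lem:link}
  Let $u,u',u''$ be distinct core rows.
  \begin{enumerate}
  \item A column rule with $\cI=\{u,u',u''\}$ and codeword $\balpha$ gives a link of length $1$ imposing $\alpha_u\varphi_u+\alpha_{u'}\varphi_{u'}=0$.
  \item Links of lengths $\ell_1$ and $\ell_2$ imposing $\varphi_u=f_1\varphi_{u'}$ and $\varphi_{u'}=f_2\varphi_{u''}$ give a link of length $\ell_1+\ell_2+1$ imposing $\varphi_u=f_1f_2\varphi_{u''}$.
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  In both cases we add a core column $v'$, whose occupied cells will be those in the rows $u,u',u''$.

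  For 1), add the row rule $(\{u,u'\},\{v,v'\})$, insert $v'$ into the column rule, and put $(u'',v')$ into $\cZ$. The new equations are $\varphi_{uv'}=\kappa\varphi_{uv}$, $\varphi_{u'v'}=\kappa\varphi_{u'v}$, and $\alpha_u\varphi_{uv'}+\alpha_{u'}\varphi_{u'v'}=0$. Use the first two for elimination and cancel $\kappa$.

  For 2), add the row rule $(\{u,u''\},\{v,v'\})$ and attach both given links at $v'$. They reduce to $\varphi_{uv'}=f_1\varphi_{u'v'}$ and $\varphi_{u'v'}=f_2\varphi_{u''v'}$. Eliminating $\varphi_{u'v'}$ gives $\varphi_{uv'}=f_1f_2\varphi_{u''v'}$. Now eliminate $\varphi_{uv'}$ and $\varphi_{u''v'}$ by the row rule and cancel $\kappa$.
\end{IEEEproof}

\subsection{Symbolic Matrices}
Put $t_0=1$. We call a linear system in unknowns $z_u$ \emph{elementary} if each equation is an \emph{addition} $z_u=z_{u'}+z_{u''}$ or a \emph{scaling} $z_u=t_iz_{u'}$ with $0\leq i\leq k$, the unknowns within each equation are distinct, and no unknown occurs in two additions. The next lemma is the usual translation into a straight-line program.

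\begin{lemma}\label{lem:elementary}
  From an $r\times s$ symbolic matrix $\bL$ one can compute in polynomial time an elementary system with $O(|\bL|)$ unknowns and equations whose deficiency at $\btau$ is $r-\rank\bL(\btau)$, for every field $\F$ and every $\btau\in\F^k$.
\end{lemma}
\begin{IEEEproof}
  Write each equation of $\bL\bz=\mathbf{0}$ as $z_1+A=z_1+B$, where $A$ and $B$ are possibly empty sums of terms $c\,t_iz_j$ with integers $c>0$. Compute each side, starting from a new copy of $z_1$, by scalings and additions that each define a new unknown. Multiplication by $c$ takes $O(\log(c+1))$ steps by repeated doubling. Before each addition, copy both summands into new unknowns by scalings with $t_0$, so that different additions share no unknown. Finally, equate the two results by a scaling with $t_0$. Eliminating the new unknowns by their defining equations returns $\bL\bz=\mathbf{0}$.
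\end{IEEEproof}

\begin{theorem}\label{thm:universal}
  There is an absolute constant $c_0$ with the following property. Let $a\geq3$ and $b\geq2$, let $\bL$ be an $r\times s$ symbolic matrix in $k$ variables, and let $m\geq a+c_0|\bL|$ and $n\geq b+c_0|\bL|$. Then one can construct, in time polynomial in $m$ and $n$, a pattern $\cE_\bL\subseteq[m]\times[n]$ such that
  \begin{enumerate}
  \item for all $[m,m-a]$ and $[n,n-b]$ MDS codes $\cCcol$ and $\cCrow$ over any field $\F$,
    \begin{equation*}
      \dim\cN(\cE_\bL)=r-\rank\bL(\btau) \ ,
    \end{equation*}
    where $\btau\in\F^k$ depends only on $\cCcol$ and $k$,
  \item $\nu_p(\cE_\bL)=r-\rank_p\bL$ for every $p$.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  \emph{Proof of 1) for $(a,b)=(3,2)$:} Take the elementary system of Lemma~\ref{lem:elementary}. We start with the core rows $1,2,3$, one further core row $u$ for each unknown $z_u$, a single core column $v^*$, and the following column rules:
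  \begin{itemize}
  \item[$(\mathsf{a})$] for $i=0,\ldots,k$, a rule $(\{1,2,3\},\emptyset)$ that owns row $4+i$,
  \item[$(\mathsf{b})$] for each $z_u$ that is not a summand of an addition, a rule $(\{u,1,3\},\emptyset)$,
  \item[$(\mathsf{c})$] for each addition $z_u=z_{u'}+z_{u''}$, a rule $(\{u,u',u''\},\{v^*\})$.
  \end{itemize}
  Let $\balpha^{(i)}$ be the codeword of the $i$-th rule in $(\mathsf{a})$ and put
  \begin{equation*}
    \gamma_i=-\alpha^{(i)}_2/\alpha^{(i)}_1 \ ,\qquad \tau_i=\gamma_i/\gamma_0 \ .
  \end{equation*}
  These rules occupy fixed rows, so $\btau=(\tau_1,\ldots,\tau_k)$ does not depend on $\bL$. By Lemma~\ref{lem:link} there are links of length $1$ imposing $\varphi_1=\gamma_i\varphi_2$.

  We now choose a factor $s_u\in\F^*$ for each unknown. For a rule in $(\mathsf{b})$ with codeword $\balpha$, put $s_u=-\alpha_u/\alpha_1$. This rule gives a link imposing $s_u\varphi_u=\varphi_1$. For a rule in $(\mathsf{c})$ with codeword $\balpha$, the factor $s_u$ is already defined, since $z_u$ is not a summand. Put
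  \begin{equation*}
    s_{u'}=-s_u\alpha_{u'}/\alpha_u \ ,\qquad s_{u''}=-s_u\alpha_{u''}/\alpha_u \ .
  \end{equation*}
  This rule gives links imposing $s_{u'}\varphi_{u'}=s_u\varphi_u$ and $s_{u''}\varphi_{u''}=s_u\varphi_u$. Moreover, if we identify $z_u=s_u\varphi_{uv^*}$ for all unknowns, its equation in column $v^*$ is exactly the addition $z_u=z_{u'}+z_{u''}$.

  By part 2) of Lemma~\ref{lem:link}, every unknown $z_u$ has a link of length at most $3$ imposing $s_u\varphi_u=\varphi_1$. Hence it has, for each $i$, a link of length at most $5$ imposing $s_u\varphi_u=\gamma_i\varphi_2$. For a scaling $z_u=t_iz_{u'}$ we combine the links imposing
  \begin{equation*}
    s_u\varphi_u=\gamma_i\varphi_2 \qquad\text{and}\qquad \gamma_0\varphi_2=s_{u'}\varphi_{u'} \ .
  \end{equation*}
  The rows $u,2,u'$ are distinct, so we get a link of length at most $11$ imposing $s_u\varphi_u=\tau_is_{u'}\varphi_{u'}$. Attach one such link at $v^*$ for every scaling.

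  The resulting grid system uses $O(|\bL|)$ rows and columns, and we leave the others empty. Only $v^*$ can contain more than three occupied cells. Eliminating the unknowns outside $v^*$ leaves the elementary system at $\btau$. Lemmas~\ref{lem:system} and~\ref{lem:elementary} show that the pattern of this grid system has the claimed property.

  \emph{Proof of 1) in general:} As in \cite[Lemma~7]{holzbaur} and \cite{knn}, erase the last $a-3$ rows and the last $b-2$ columns completely, and place the pattern just constructed in the remaining grid. Puncturing these rows and columns maps $\cCcol\otimes\cCrow$ isomorphically onto a product of MDS codes of redundancy $3$ and $2$. This identifies the two spaces $\cN$.

  \emph{Proof of 2):} Part 1) and Lemma~\ref{lem:generic} give $\nu_p(\cE_\bL)\geq r-\rank_p\bL$. For equality, let $\cCcol$ have a parity-check matrix with the identity in the positions $1,2,3$ and the last $a-3$ positions, and with distinct variables $x_{ij}$ over $\K_p$ elsewhere. This code is MDS, and its first three checks define the punctured code. Thus $\gamma_i=-x_{2,4+i}/x_{1,4+i}$. The $\tau_i$ are therefore algebraically independent over $\K_p$, so $\rank\bL(\btau)=\rank_p\bL$. Taking any MDS row code over the same infinite field completes the proof.
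\end{IEEEproof}

By transposition, the theorem also holds for $a\geq2$ and $b\geq3$, with the roles of the two codes exchanged. It therefore covers the whole range \eqref{eq:range}. Global checks are handled by appending $h$ zero rows to a square matrix $\bL$. We write $\cE_{\bL,h}$ for the pattern of the enlarged matrix. By Lemma~\ref{lem:generic},
\begin{equation}\label{eq:global}
  \cE_{\bL,h}\in\bbE^{(p)}_{m\times n}(a,b,h)\iff\det\bL\neq0\text{ over }\K_p \ .
\end{equation}

\section{Negative Results on Characterizing Correctable Patterns}

\subsection{Dependence on the Characteristic}

\begin{theorem}\label{thm:char}
  Fix $a,b,h\geq0$.
  \begin{enumerate}
  \item If \eqref{eq:range} fails, then $\bbE^{(p)}_{m\times n}(a,b,h)$ is independent of $p$ for all $m,n$.
  \item If \eqref{eq:range} holds, there are $c,C>0$ such that the following is true for all large $n$. For every positive integer $D\leq2^{cn}$, some pattern in $T_{n\times n}(a,b,h)$ is correctable in characteristic $p$ if and only if $p$ is not a prime divisor of $D$. Consequently,
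    \begin{equation*}
      \bbE^{(p)}_{n\times n}(a,b,h)\neq\bbE^{(0)}_{n\times n}(a,b,h)
    \end{equation*}
    holds for every prime $p\leq2^{cn}$. It holds for no prime $p>2^{Cn}$.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  Part 1) is known. If \eqref{eq:range} fails, then $\min\{a,b\}\leq1$ or $a=b=2$. In these cases the matroid of the generic product code does not depend on $p$ \cite[Theorem~1.6]{bdggl}. Hence neither does $\nu_p$, which is the nullity function of the dual matroid, and Lemma~\ref{lem:generic} gives the claim for all $h$.

  For 2), apply \eqref{eq:global} to the $1\times1$ matrix $\bL=(D)$, which has size $O(\log(D+1))$. Then take $D=p$. The last claim is part 3) of Lemma~\ref{lem:generic}.
\end{IEEEproof}

\begin{corollary}
  Under \eqref{eq:range} and for large $n$, a finite field that carries an MR code for $T_{n\times n}(a,b,h)$ has characteristic greater than $2^{cn}$.
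\end{corollary}

By Example~\ref{ex:two}, already $T_{13\times9}(3,2,0)$ has no MR code over any field $\F_{2^e}$, although it has $2$-MR codes for large $e$.

\subsection{Complexity of Deciding Correctability}
Let $\SDIT_p$ be the problem of deciding whether the determinant of a given square symbolic matrix is a non-zero polynomial over $\K_p$. Patterns are given as binary $m\times n$ arrays.

\begin{theorem}\label{thm:sdit}
  Fix $p$, $h$, and $a,b$ satisfying \eqref{eq:range}. Deciding membership in $\bbE^{(p)}_{m\times n}(a,b,h)$ is equivalent to $\SDIT_p$ under deterministic polynomial-time many-one reductions.
\end{theorem}
\begin{IEEEproof}
  One reduction is \eqref{eq:global}. For the other, put $M=an+bm$, $N=|\cE|$, and $\rho=N-h$. By Lemma~\ref{lem:generic} we have to decide whether $\rank_p\bH|_\cE\geq\rho$, which is trivial unless $0<\rho\leq M$. Let $\bG$ and $\bG'$ be $M\times(M-\rho)$ and $(N-\rho)\times N$ matrices of new variables, and consider
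  \begin{equation*}
    \begin{pmatrix}\bH|_\cE&\bG\\ \bG'&\mathbf{0}\end{pmatrix} \ .
  \end{equation*}
  If $\rank_p\bH|_\cE<\rho$, this square matrix has rank less than its order $M+N-\rho$. Otherwise $\bH|_\cE$ has a non-zero minor of order $\rho$. Choosing for $\bG$ and $\bG'$ the unit vectors of the remaining rows and columns then makes the matrix non-singular.
\end{IEEEproof}

A violation of regularity is certified by exhibiting one subgrid and counting its erasures. The next statement applies to any criterion of this kind, however many conditions it has.

\begin{corollary}
  Suppose that, for one fixed triple $(a,b,h)$ satisfying \eqref{eq:range}, the patterns outside $\bbE^{(0)}_{m\times n}(a,b,h)$ have certificates that can be verified in time polynomial in $m+n$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.
\end{corollary}
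\begin{IEEEproof}
  By Theorem~\ref{thm:sdit}, the set of symbolic matrices with identically zero determinant over $\mathbb{Z}$ is in $\mathsf{NP}$. Kabanets and Impagliazzo \cite{ki} derive the stated conclusion already from a nondeterministic subexponential-time algorithm for this set.
\end{IEEEproof}

\section{Field Size of Maximally Recoverable Codes}

Part 1) of Theorem~\ref{thm:universal} holds for all MDS codes, with a point $\btau$ that does not depend on the matrix. A $p$-MR code therefore provides one point at which all small non-zero symbolic determinants are non-zero. We apply this to sums indexed by permutations. Such sums also underlie the bound of \cite{klr}, where two permutations can be compared if they differ by a single cycle. Here any two can be compared.

\begin{theorem}\label{thm:field}
  Fix $h$ and $a,b$ satisfying \eqref{eq:range}. There are $c,C>0$ such that for all large $n$ and every power $q$ of a prime $p$, a $p$-MR code for $T_{n\times n}(a,b,h)$ over $\F_q$
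  \begin{itemize}
  \item does not exist if $q<2^{cn\log n}$,
  \item exists if $q>2^{Cn\log n}$.
  \end{itemize}
  The smallest field that carries an MR code also has size $2^{\Theta(n\log n)}$.
\end{theorem}
\begin{IEEEproof}
  Assume $a\geq3$ and consider a $p$-MR code over $\F_q$. Its column code is an $[n,n-a]$ MDS code. Otherwise it has a non-zero codeword supported on a set $\cI$ of $a$ rows, so that $\dim\cN(\cI\times[n])\geq n-b>h$, although $\nu_p(\cI\times[n])=0$. Likewise, the row code is an $[n,n-b]$ MDS code.

  Take $k=2\ell$ variables $x_1,\ldots,x_\ell,y_1,\ldots,y_\ell$ and put $f_\pi=\sum_ix_iy_{\pi(i)}$ for each permutation $\pi$ of $[\ell]$. For $\pi\neq\sigma$, let $\bL$ be the square matrix of the system
  \begin{equation*}
    z_i-x_iz_0=0\quad(i\in[\ell]) \ ,\qquad \sum_{i\in[\ell]}(y_{\pi(i)}-y_{\sigma(i)})z_i=0 \ .
  \end{equation*}
  Then $|\bL|\leq8\ell+2$, so we can choose $\ell=\Omega(n)$ such that all patterns $\cE_{\bL,h}$ fit in the grid. The determinant $\pm(f_\pi-f_\sigma)$ is non-zero over $\K_p$. By \eqref{eq:global} the code corrects $\cE_{\bL,h}$, whence $\dim\cN(\cE_{\bL,h})\leq h$. Part 1) of Theorem~\ref{thm:universal} now gives $f_\pi(\btau)\neq f_\sigma(\btau)$. The point $\btau\in\F_q^k$ is the same for all $\pi$ and $\sigma$, so $q\geq\ell!=2^{\Omega(n\log n)}$.

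  The upper bound is the standard one (cf.\ \cite{gopalan}). Append $h$ rows of new variables to $\bH$, which gives $\rho=(a+b)n+h$ rows in total. There are at most $(n^2+1)^\rho$ correctable patterns. Each is corrected whenever a certain minor, a non-zero polynomial over $\K_p$ of degree at most $\rho$, does not vanish. The product of these minors is non-zero at some point over $\F_q$ if $q>\rho(n^2+1)^\rho$.

  The lower bound applies to MR codes because they are $p$-MR. For the upper bound take $q$ prime and use part 3) of Lemma~\ref{lem:generic}.
\end{IEEEproof}

\section{Connection to Rigidity and Matrix Completion}

By \cite[Theorem~1.1]{bdggl}, the patterns in $\bbE^{(0)}_{m\times n}(a,b,0)$ are the independent sets of the $(a,b)$-bipartite rigidity matroid of \cite{knn}. For $a=b=d$ they are the sets of positions at which generic complex entries can be completed to a matrix of rank at most $d$ \cite{singer,bdggl}. Theorem~\ref{thm:sdit} therefore has the following consequence.

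\begin{corollary}
  For every fixed $d\geq3$, deciding whether generic entries in given positions can be completed to a complex matrix of rank at most $d$ is polynomial-time equivalent to $\SDIT_0$.
\end{corollary}

The authors of \cite{bdggl} conjecture an extension of Bernstein's description to all $d$, and they show that it would make correctability independent of the characteristic for all parameters. Example~\ref{ex:two} thus disproves their conjecture.

\begin{remark}
  The only pair $(a,b)$ for which correctability is neither known to be decidable in polynomial time nor shown here to be equivalent to SDIT is $(2,2)$. By part 1) of Theorem~\ref{thm:char}, Theorem~\ref{thm:universal} is false for this pair, so its complexity has to be settled by other means.
\end{remark}

\end{document}
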